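# Real-Time Asymptotics of the Calogero-Sutherland Density Correlator at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rational coupling, Forrester and Zuk used the Dotsenko-Fateev integral to find the leading non-oscillatory term of the dynamical density-density correlator of the Calogero-Sutherland model. We prove complete large-time expansions of this correlator for every real coupling $\lambda>0$, (i) along each ray $x/t=\text{const}$ off the sound cone, with the leading amplitude of every harmonic in closed form, and (ii) in the window of width $\sqrt t$ about the cone, where the known formulae diverge. The expansions contain saddle-point terms with any number of quasi-particles or quasi-holes. The non-oscillatory term dominates only inside the cone, and only for $\lambda<2/3$. The method is an Aomoto-type integration by parts in infinitely many variables.

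# 1 The Correlator at Arbitrary Coupling

## 1.1 Background

The Calogero-Sutherland model (CSM) of $N$ particles on a ring of length $L$ has the Hamiltonian

$$H=-\sum_j\partial_j^2+\sum_{j<k}\frac{2\lambda(\lambda-1)(\pi/L)^2}{\sin^2(\pi(x_j-x_k)/L)} .$$

Its ground state is $\prod_{j<k}|\sin(\pi(x_j-x_k)/L)|^\lambda$, and its excited states are obtained from this by multiplying by Jack polynomials. With $\rho_0=N/L$, put

$$X=2\pi\rho_0x,\qquad T=(2\pi\rho_0)^2t,\qquad X_\pm=X\pm\lambda T .$$

The sound cone is $X_+X_-=0$.

We study the thermodynamic limit $G(X,T)$ of $\rho_0^{-2}\langle0|\rho(x,t)\rho(0,0)|0\rangle-1$. At finite $N$ this is a distribution, so a definition is needed. Fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Multiply the Fourier component $e^{irX}$ by $\chi(|r|/R)$, let $N\to\infty$ at fixed $\rho_0$, and then let $R\to\infty$. We shall show that these limits exist for $T>0$. We write

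$$G(X,T)=I(X,T)+I(-X,T),$$

where $I$ is the contribution of positive momenta.

For $\lambda=p/q$, Ha [1] expressed $G$ as a $(p+q)$-fold integral (see also [2]). Forrester and Zuk [3] expanded this integral about an end-point, assuming that the contours may be rotated, and obtained the term

$$-\lambda^{-1}\left(X_-^{-2}+X_+^{-2}\right).\tag{1}$$

The other end-points give the harmonics $\cos aX$ of Haldane's theory [1,4]. Gangardt and Kamenev [5] extended these terms to irrational $\lambda$ by a formal replica argument. At $T=0$, the leading behaviour has recently been proved for all couplings by Assiotis [6].

In real time the phase also has a saddle point, which these formulae omit. Saddle-point terms are predicted by the nonlinear Luttinger liquid theory [7] and by non-rigorous form-factor summations for Bethe-ansatz models [8,9]. In the CSM, the terms with one excitation at the saddle correspond to the threshold singularities studied in [10,11]. Asymptotics of this kind have been analysed for the impenetrable Bose gas, which is equivalent to free fermions [12]. We know of no complete or rigorous real-time expansion for the interacting CSM.

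## 1.2 The Expansions

Define

$$\Lambda_a=\prod_{j=1}^a\frac{\Gamma^2(j/\lambda)}{\Gamma(1/\lambda)},\qquad \Theta_b(\gamma)=(2\pi)^{b/2}\prod_{j=1}^b\frac{\Gamma(j\gamma)}{\Gamma(\gamma)},\qquad d_a=\frac{\prod_{j=1}^a\Gamma(1+j/\lambda)}{\prod_{j=1}^{a-1}\Gamma(1-j/\lambda)},$$

$$K_{n,0}=\frac{\Gamma^n(\lambda)}{\prod_{i=1}^{n-1}\Gamma^2(-i\lambda)},\qquad K_{n,m}=\frac{\lambda^{2nm-2}\,\Gamma^n(\lambda)\,\Gamma^m(1/\lambda)}{\prod_{j=1}^{m-1}\Gamma^2(-j/\lambda)\prod_{i=0}^{n-1}\Gamma^2(m-i\lambda)}\quad(m\ge1).\tag{2}$$

Note that $a^2K_{0,a}\Lambda_a=d_a^2$. All powers below take principal values.

**(A) Off the cone.** *Let $\lambda>0$ and $v=X/(\lambda T)$. As $T\to\infty$, uniformly for $v$ in compact subsets of $\mathbb R\setminus\{\pm1\}$,*

$$I(X,T)\sim\sum_{a,b\ge0}J_{ab}\Big(1+\sum_{k\ge1}c_{abk}(v)\,T^{-k}\Big).\tag{3}$$

*Here $J_{00}=-1/(\lambda X_-^2)$, and otherwise*

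$$J_{ab}=C_{ab}\,e^{iaX}(-iX_-)^{-z^2/\lambda}(iX_+)^{-a^2/\lambda}.\tag{4}$$

*For $v>1$ we have $z=a-\lambda b$ and, with $u_*=\lambda(v-1)/2$,*

$$C_{ab}=(a+bu_*)^2K_{b,a}\Lambda_a\Theta_b(\lambda)\left[\frac{u_*^{2z+\lambda-1}(1+u_*/\lambda)^{\lambda-1}}{(u_*+\lambda)^{2a}}\right]^b\frac{e^{ibTu_*^2}}{(2iT)^{b/2+\lambda b(b-1)/2}}.\tag{5}$$

*For $|v|<1$ we have $z=a+b$ and, with $y_*=(1-v)/2$,*

$$C_{ab}=(a+by_*)^2K_{0,a+b}\Lambda_a\Theta_b(1/\lambda)\left[y_*^{\frac{1-2z}{\lambda}-1}(1-y_*)^{\frac{1+2a}{\lambda}-1}\right]^b\frac{e^{-ib\lambda Ty_*^2}}{(-2i\lambda T)^{b/2+b(b-1)/(2\lambda)}}.\tag{6}$$

*For $v<-1$ only $b=0$ occurs, with $z=a$ and $C_{a0}=d_a^2$.*

The symbol $\sim$ means that, for every $A$, keeping the finitely many terms larger than $T^{-A}$ leaves an error $O(T^{-A})$. The terms with $b=0$ are those of [1,3,5]. For $\lambda=p/q$ in lowest terms, $K_{n,m}\neq0$ exactly when $n\le q$ and $m\le p$. For irrational $\lambda$ no $K_{n,m}$ vanishes.

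**(B) On the cone.** *Let $X=\lambda T+\zeta\sqrt T$. As $T\to\infty$, uniformly for bounded $\zeta$,*

$$G\sim\frac{F_*(\zeta)+\cdots}{T}+\sum_{a\in\mathbb Z\setminus\{0\}}\frac{d_{|a|}^2\,e^{iaX}}{(2i\lambda)^{a^2/\lambda}}\;\frac{F_a(\zeta)+\cdots}{T^{3a^2/(2\lambda)}}.\tag{7}$$

*Each set of dots is an asymptotic series in positive powers of $T^{-1/2}$ with $\zeta$-dependent coefficients. The functions $F_*$ and $F_a$ are the Fresnel-type integrals (27).*

Below, $C$ and $c$ denote positive constants that may depend on $\lambda$. The notation $O(T^{-\infty})$ means $O(T^{-A})$ for every $A$.

## 1.3 z-Measures

A box $(i,j)$ of a partition $\kappa$ has content $c_\square=j-1-\lambda(i-1)$, arm $\alpha=\kappa_i-j$ and leg $\ell=\kappa'_j-i$. For real $z$ put

$$M_z(\kappa)=\prod_{\square\in\kappa}\frac{(z+c_\square)^2}{(\alpha+\lambda\ell+1)(\alpha+\lambda\ell+\lambda)},\qquad M_*(\kappa)=\lim_{z\to0}z^{-2}M_z(\kappa)\quad(\kappa\ne\emptyset).$$

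These are Kerov's z-measures [13]. The limit $z\to0$ plays the role of the replica limit in [5].

Their scaling limits live on the Thoma cone $\Omega$. A point $\omega=(u,y,r)$ consists of particles $u_1\ge u_2\ge\dots\ge0$, holes $y_1\ge y_2\ge\dots\ge0$, and a total momentum $r\ge\sum u_i+\sum y_j$. In the product topology the sets $\{r\le R\}$ are compact. To $\omega$ we attach the positive measure

$$\nu=\sum_iu_i\delta_{u_i}+\sum_jy_j\delta_{-\lambda y_j}+\Big(r-\sum_iu_i-\sum_jy_j\Big)\delta_0$$

on the $w$-line. For smooth $g$ with $g(0)=0$, we set

$$\langle g\rangle=\int\frac{g(w)}{w}\,d\nu(w),\qquad p_k=\langle w^k\rangle .$$

Thus $p_1=r$, a particle contributes $g(u)$, and a hole contributes $-g(-\lambda y)/\lambda$.

We write $\kappa/N\to\omega$ if $\kappa_i/N\to u_i$, $\kappa_j'/N\to y_j$ and $|\kappa|/N\to r$. In that case

$$\frac1N\sum_{\square\in\kappa}g'(c_\square/N)\to\langle g\rangle.\tag{8}$$

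Indeed, the first $k$ rows and columns give Riemann sums, and every other box has $|c_\square|\le C|\kappa|/k$.

We use three known facts, taken from [13, Propositions 1.1 and 1.5, Theorems 1.6 and 1.8] and based on [14]. They hold for any non-negative coherent family, hence for all real $z\ne0$ and for $M_*$. Put $h=z^2/\lambda$.

1. $\sum_{|\kappa|=n}M_z=(h)_n/n!$, and therefore $\sum_{|\kappa|=n}M_*=1/(\lambda n)$.

2. After normalization, the law of $\kappa/n$ converges to a probability measure $P_z$, or $P_*$, on the section $r=1$. Consequently $N^{-h}M_z\to\mu_z$ and $r^2M_*\to r^2\mu_*$ against continuous, compactly supported functions of $\kappa/N$, where in polar coordinates
$$d\mu_z=\frac{r^{h-1}dr}{\Gamma(h)}\,dP_z,\qquad d\mu_*=\frac{dr}{\lambda r}\,dP_*.\tag{9}$$
We take $\mu_0$ to be the unit mass at $r=0$.

3. The Jack function $P_\kappa$, written in terms of the $p_k$, satisfies
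$$\int P_\kappa\,e^{-r}d\mu_z=\prod_{\square\in\kappa}\frac{(z+c_\square)^2}{\alpha+\lambda\ell+\lambda}.$$
For $\kappa\neq\emptyset$, dividing by $z^2$ and letting $z\to0$ gives the corresponding moment of $\mu_*$.

## 1.4 A Factorization Identity

Let $\bar\kappa$ be $\kappa$ with its first row, of length $k$, removed. Telescoping the hook lengths in that row gives

$$M_z(\kappa)=\frac{(z)_k^2}{k!\,(\lambda)_k}\,M_{z-\lambda}(\bar\kappa)\prod_{\square\in\bar\kappa}\frac{(k-c_\square)(k-c_\square+\lambda-1)}{(k-c_\square+\lambda)(k-c_\square+2\lambda-1)}.\tag{10}$$

If instead we remove the first column, of length $l$, then

$$M_z(\kappa)=\frac{(-z/\lambda)_l^2}{l!\,(1/\lambda)_l}\,M_{z+1}(\bar\kappa)\prod_{\square\in\bar\kappa}\frac{(\lambda l+c_\square)(\lambda l+c_\square+1-\lambda)}{(\lambda l+c_\square+1)(\lambda l+c_\square+2-\lambda)}.\tag{11}$$

Both products lie in $(0,1]$.

Let $\bar\omega$ be the configuration left after the removal, and put $Y(w_0)=\langle\log(1-w/w_0)\rangle$, evaluated at $\bar\omega$. By Stirling's formula and (8), the limits of (10) and (11) are

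$$d\mu_z=\frac{\Gamma(\lambda)}{\Gamma^2(z)}\,u^{2z-\lambda-1}e^{2\lambda Y(u)}\,du\,d\mu_{z-\lambda}(\bar\omega),\qquad u=u_1>u_2,\tag{12}$$

$$d\mu_z=\frac{\Gamma(1/\lambda)}{\Gamma^2(-z/\lambda)}\,y^{-(2z+1)/\lambda-1}e^{-2Y(-\lambda y)}\,dy\,d\mu_{z+1}(\bar\omega),\qquad y=y_1>y_2.\tag{13}$$

The exponential factors are at most $1$. Because the products in (10) and (11) are bounded, the scaled weight of $\{u_1-u_2<\delta\}$ is $O(\delta)$ on compact subsets of $\{u_1>0\}$. Ties therefore carry no mass, and the same is true for holes. For $\mu_*$, set $z=0$ and replace $\Gamma^{-2}(z)$ by $1$ and $\Gamma^{-2}(-z/\lambda)$ by $\lambda^{-2}$.

Now remove the $m$ largest holes and then the $n$ largest particles, where $m+n\ge1$. With $z=m-\lambda n$ and $\Delta$ the Vandermonde product, we obtain on $\{u_n>0,\ y_m>0\}$

$$d\mu_*=K_{n,m}\,\frac{|\Delta(u)|^{2\lambda}|\Delta(y)|^{2/\lambda}}{\prod_{i,j}(u_i+\lambda y_j)^2}\prod_{i=1}^nu_i^{2z+\lambda-1}e^{2\lambda Y(u_i)}\prod_{j=1}^my_j^{\frac{1-2z}\lambda-1}e^{-2Y(-\lambda y_j)}\;du\,dy\,d\mu_z(\bar\omega).\tag{14}$$

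The variables are ordered, and they exceed the corresponding variables of $\bar\omega$.

The weight $M_{n\lambda}$ is supported on at most $n$ rows, and $M_{-m}$ on at most $m$ columns. The same iteration therefore gives two Laguerre ensembles,

$$d\mu_{n\lambda}\propto\prod_{i=1}^n u_i^{\lambda-1}|\Delta(u)|^{2\lambda}du,\qquad d\mu_{-m}=\Lambda_m^{-1}\prod_{j=1}^m y_j^{1/\lambda-1}|\Delta(y)|^{2/\lambda}dy.\tag{15}$$

The constant in the second follows from $\int e^{-r}d\mu_{-m}=1$ and the Laguerre-Selberg integral (25).

## 1.5 Thermodynamic Limit

The finite-$N$ formula of [1,2] holds for all $\lambda>0$. In our notation it says that the positive-momentum part of the correlator is

$$\sum_{\kappa\neq\emptyset}\frac{|\kappa|^2}{N^2}\,M_*(\kappa)\,W_N(\kappa)\,e^{iX|\kappa|/N-iTE_N(\kappa)},\tag{16}$$

where

$$W_N=\mathbf 1_{\kappa_1'\le N}\prod_\square\frac{\lambda N+c_\square}{\lambda N+c_\square+1-\lambda},\qquad E_N=\frac1{N^2}\sum_\square\big(2c_\square+1+\lambda(N-1)\big).$$

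By (8), $E_N\to p_2+\lambda r$. Off the null set $y_1=1$, we also have

$$W_N\to W=\mathbf 1_{y_1<1}\exp\big\{(\lambda-1)\langle\log(1+w/\lambda)\rangle\big\}.$$

A particle contributes $(1+u/\lambda)^{\lambda-1}$ to $W$, and a hole contributes $(1-y)^{1/\lambda-1}$.

To pass to the limit we need uniform integrability. For $\lambda\le1$ we have $W_N\le1$. For $\lambda>1$ and $|\kappa|\le RN$, taking the product column by column gives

$$W_N\le C_R\prod_{j:\ \kappa_j'>N/2}\Big(\frac N{N+1-\kappa_j'}\Big)^{1-1/\lambda}.$$

There are at most $2R$ such columns. Remove them with (11), bounding the product there by $1$. This shows that $\sum_{|\kappa|\le RN} r^2M_*W_N^p$ stays bounded for $1<p<\lambda/(\lambda-1)$. Hence the cut-off sum (16) converges to

$$\int e^{i\Phi}\chi(r/R)\,dS,\qquad dS=r^2W\,d\mu_*,\qquad\Phi=X_-r-Tp_2.\tag{17}$$

For $\lambda=p/q$, the case $n=q$, $m=p$ of (14) has $z=0$. It turns (17) into Ha's integral, with Ha's constant.

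We also need a bound at large momentum. Let $\rho_k=\sum_je^{2\pi ikx_j/L}$. Positivity of the Fejér kernel gives Wiener's inequality

$$\sum_k\Big(1-\frac{|k-k_0|}N\Big)_+\langle0|\,|\rho_k|^2\,|0\rangle\le\sum_k\Big(1-\frac{|k|}N\Big)_+\langle0|\,|\rho_k|^2\,|0\rangle .$$

The right side is $O(N^2)$ by the convergence just proved. So $S\{R\le r\le R+1\}$ is bounded uniformly in $R$, and

$$\int(1+r)^{-2}dS<\infty.\tag{18}$$

## 1.6 Aomoto's Method in Infinitely Many Variables

Aomoto [15], and Forrester and Zuk after him, derived relations between moments by integrating total derivatives. The same device underlies the loop equations of matrix models. We need it on $\Omega$.

Call $F$ *cylindrical* if it is a smooth function of finitely many $\langle g\rangle$. A smooth $f$ with $f(0)=0$ defines a derivation $V$ by $V\langle g\rangle=\langle fg'\rangle$. We claim that, for $z\neq0$ and cylindrical $F$ vanishing at large $r$,

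$$\int(VF+F\,\mathrm{div}_zf)\,d\mu_z=0,\tag{19}$$

where, in terms of divided differences,

$$\mathrm{div}_zf=\lambda\iint f[0,0,w,w']\,d\nu\,d\nu+(1-\lambda)\int f[0,w,w]\,d\nu+2z\int f[0,0,w]\,d\nu+\frac{z^2}\lambda f'(0).$$

We also claim (19) for $\mu_*$, with $z=0$, when $F$ contains a factor $r^2$.

First let $f$ be a polynomial and $F=Pe^{-r}$, with $P$ a polynomial in the $p_k$. For $z=n\lambda$, (19) is ordinary integration by parts in (15), rearranged by means of

$$\frac{f(w)-f(w')}{w-w'}-\frac{f(w)}w-\frac{f(w')}{w'}+f'(0)=ww'f[0,0,w,w'].\tag{20}$$

By fact 3 the left side of (19) is a polynomial in $z$, so it vanishes for all $z$. Division by $z^2$ gives the case of $\mu_*$.

Next let $f$ and $P$ be monomials and $F=P\psi(r)$. By (9), the left side of (19) is a constant, independent of $\psi$, times a moment of $\psi$. The choice $\psi=e^{-r}$ shows that this constant is zero. Finally, on $\{r\le R\}$ the variable $w$ ranges over a compact interval. Approximation by polynomials in $C^3$ then gives the general case.

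Suppose now that $f(-\lambda)=0$ as well. Replacing $F$ by $r^2WF$ gives

$$\int(VF+BF)\,dS=0,\qquad B=\mathrm{div}_0f+(\lambda-1)\Big\langle\frac f{w+\lambda}\Big\rangle+\frac{2Vr}r.\tag{21}$$

To justify this at $y_1=1$, insert $\chi(\delta U)$ with $U=\int d\nu/(w+\lambda)$. The product $W\chi(\delta U)$, extended by zero to $y_1\ge1$, is cylindrical on bounded sets. Since $|VU|\le CU$ there, we may let $\delta\to0$ by dominated convergence.

To control large configurations, introduce

$$\xi=\frac w{w+2\lambda}\in(-1,1),\qquad s=\langle\xi\rangle=\int\frac{d\nu}{w+2\lambda}.$$

Call $f$ *admissible* if $\varphi=f\,d\xi/dw$ is a polynomial in $\xi$ vanishing at $\xi=0,\pm1$. Then

$$\frac fw=\frac\varphi{\xi(1-\xi)},\qquad\frac f{w+\lambda}=\frac{2\varphi}{1-\xi^2},\qquad f'-\frac fw=\varphi'+\frac{(2\xi-1)\varphi}{\xi(1-\xi)}$$

are polynomials in $\xi$. The first three terms of (20) form the divided difference of the vector field written in the coordinate $1/w$. As $1/\xi$ is affine in $1/w$, (20) equals $\xi\xi'\varphi[0,0,\xi,\xi']$.

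It follows that $B-2Vr/r$ is a quadratic polynomial in the $\langle\xi^k\rangle$, and $|\langle\xi^k\rangle|\le s$. Hence

$$|V^jr|\le C_jr,\qquad|V^jB|\le C_j(1+s)^2\qquad(j\ge0).\tag{22}$$

For $\varphi=\xi^3-\xi$ we find $B=\lambda s^2+O(1+s)$. Apply (21) to $F=s^k(1+r)^{-2}\chi(r/R)$ and let $R\to\infty$. The moments $\mathcal M_k=\int s^k(1+r)^{-2}dS$ then satisfy $\mathcal M_{k+2}\le C(k+1)\mathcal M_k$. Together with (18), this gives the Gaussian bound

$$\int e^{cs^2}(1+r)^{-2}\,dS<\infty.\tag{23}$$

# 2 Large Separations in Space and Time

## 2.1 Localization

Put $w_*=X_-/(2T)$, so that $\Phi=T\langle2w_*w-w^2\rangle$. The estimates in this section are uniform for bounded $w_*$, including the cone values $w_*=0$ and $w_*=-\lambda$. Choose the admissible field

$$f=-\frac{w(w+\lambda)(w-w_*)}{(w+2\lambda)^2}.$$

Then

$$V\Phi=TD,\qquad D=\langle g\rangle\ge0,\qquad g=\frac{2w(w+\lambda)(w-w_*)^2}{(w+2\lambda)^2}.$$

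Since $fg'/g$ is a polynomial in $\xi$, we have $|V^jD|\le C_jD$. Comparing integrands also gives $r\le C(s+D)$.

Let $\psi_i\ge0$ be finitely many smooth functions on $[-\lambda,\infty)$, constant for large $w$, whose sum is bounded away from zero. Put $D_i=\langle g\psi_i\rangle$. Then $\sum D_i$ is comparable with $D$, and $|V^jD_i|\le C_jD$. With $\tau=T^{-3/4}$, we claim that

$$I(X,T)=\int e^{i\Phi}\,\chi\Big(\frac r{\log T}\Big)\prod_i\chi\Big(\frac{D_i}\tau\Big)\,dS+O(T^{-\infty}).\tag{24}$$

The amplitude $A=\chi(r/R)\big(1-\prod_i\chi(D_i/\tau)\big)$ is supported in $D\ge c\tau$. Each $V^jA$ is bounded uniformly in $R$ and $\tau$. By (21),

$$\int e^{i\Phi}A\,dS=\frac iT\int e^{i\Phi}\,(V+B)\Big(\frac AD\Big)dS.$$

After $k$ such steps, (22) bounds the integrand by $C_k(1+s)^{2k}(TD)^{-k}$. Since $1+r\le C(1+s)(1+D)$, (23) shows that this is integrable for $k\ge2$, with integral $O(\tau^{-2}(T\tau)^{-k})$.

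On the complementary region $D\le C\tau$ we have $r\le C(1+s)$. By (23) this region has finite $S$-measure, and its part with $r\ge\log T$ has measure $O(T^{-\infty})$. Dominated convergence now shows that the limit $R\to\infty$ exists for every $T>0$, and (24) follows.

## 2.2 Asymptotic Limit along a Ray

For $v\ne\pm1$ the points $0$, $-\lambda$ and $w_*$ are distinct. On the support of (24), for large $T$, a configuration consists of:

- $a$ holes $y_j=1-x_j$ near $1$;
- $b$ particles $u_*+q_i$ if $v>1$, or $b$ holes $y_*+q_i$ if $|v|<1$ (if $v<-1$, then $b=0$);
- a remainder $\bar\omega$ near $w=0$, of total momentum $\bar r$.

We choose the $\psi_i$ so that on such configurations

$$D_0=\bar r,\qquad D_1=\sum x_j,\qquad D_2=\sum q_i^2 .$$

This is possible because $g/w$ is non-zero at $0$, has a simple zero at $-\lambda$, and has a double zero at $w_*$.

Apply (14) with $(n,m)=(b,a)$ or $(0,a+b)$. On the sector $(a,b)\ne(0,0)$, the measure $dS$ becomes an analytic amplitude times the model measure

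$$d\mu_z(\bar\omega)\cdot\prod_j x_j^{1/\lambda-1}|\Delta(x)|^{2/\lambda}dx\cdot|\Delta(q)|^{2\gamma}dq .$$

Here $\gamma=\lambda$ for particles and $\gamma=1/\lambda$ for holes, and $z$ is as in (A). The phase is exactly

$$\Phi=aX+X_-\bar r-X_+\sum x_j+T\Big(\lambda\sum x_j^2-\bar p_2\Big)+\begin{cases}T\big(bu_*^2-\sum q_i^2\big),&v>1,\\ \lambda T\big(\sum q_i^2-by_*^2\big),&|v|<1.\end{cases}$$

*Sectors with many excitations.* The cut-off in $r$ forces $k=a+b\le C\log T$. For real $x$ one has $|1/\Gamma(x)|\le\exp\{C(1+|x|)\log(2+|x|)\}$. The constant (2) is therefore at most $\exp\{Ck^2\log(k+2)\}$, and the rest of the amplitude is at most $e^{Ck^2}$.

Since $x_j\le2\tau$, $q_i^2\le2\tau$ and $\bar r\le2\tau$, the model measure of the sector is at most

$$C^{k^2}\,\tau^{a^2/\lambda+b/2+\gamma b(b-1)/2}.$$

The sector thus contributes $O(T^{-ck^2})$, uniformly in $k$. To any prescribed order, only finitely many sectors matter.

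*A fixed sector.* The cut-off in $r$ now equals $1$. Include $\exp\{iT(\lambda\sum x_j^2-\bar p_2)\}$ in the amplitude, and expand the amplitude in the $\bar p_k$, $x_j$ and $q_i$. We have $\bar p_k=O(\tau^k)$, $x_j=O(\tau)$, $q_i=O(\tau^{1/2})$ and $T\tau^2=T^{-1/2}$. Finitely many terms therefore leave a remainder smaller than any prescribed power of $T$.

Each term is $T^j$ times a product of homogeneous polynomials in $\bar\omega$, $x$ and $q$. Their degrees $k_0,k_1,k_2$ satisfy $k_0+k_1\ge2j$. The integral splits into three factors. By homogeneity, each is a constant times a radial integral in $\varrho=\bar r$, $\sum x_j$ or $\sum q_i^2$. For $\sigma>0$ and real $\theta\neq0$, Erdélyi's lemma [16] gives

$$\int_0^\infty\varrho^{\sigma-1}e^{i\theta T\varrho}\chi(\varrho/\tau)\,d\varrho=\Gamma(\sigma)(-i\theta T)^{-\sigma}+O(T^{-\infty}).$$

So each factor equals the corresponding Laplace transform, continued to imaginary argument.

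The term has relative order $T^{j-k_0-k_1-k_2/2}$. It vanishes for odd $k_2$, by the symmetry $q\to-q$. This proves the form (3), and gives each $c_{abk}$ as a finite sum of polynomial averages.

Only the constant term contributes at leading order. Its three factors are given by (9) and by the Laguerre-Selberg and Mehta integrals [17] over ordered variables:

$$\begin{gathered}\int e^{-\epsilon\bar r}d\mu_z=\epsilon^{-z^2/\lambda},\qquad\int\prod_j x_j^{1/\lambda-1}e^{-\epsilon x_j}|\Delta(x)|^{2/\lambda}dx=\Lambda_a\,\epsilon^{-a^2/\lambda},\\ \int e^{-\epsilon\sum q_i^2}|\Delta(q)|^{2\gamma}dq=\Theta_b(\gamma)\,(2\epsilon)^{-b/2-\gamma b(b-1)/2}.\end{gathered}\tag{25}$$

Set $\epsilon=-iX_-$ in the first and $\epsilon=iX_+$ in the second. In the third, set $\epsilon=iT$ for particles or $\epsilon=-i\lambda T$ for holes. Multiplying by the amplitude $r^2W\times$(14) at $x=q=\bar r=0$ gives (4)–(6).

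In the sector $(0,0)$ the model measure is $r^2\mu_*$, with radial part $r\,dr/\lambda$. This gives $J_{00}=-1/(\lambda X_-^2)$ and completes the proof of (A).

*The dominant term.* Write $|J_{ab}|\asymp T^{-e_{ab}}$, so that $e_{00}=2$. Inside the cone,

$$e_{ab}=\frac{(a+b)^2+a^2}\lambda+\frac b2+\frac{b(b-1)}{2\lambda},$$

which increases with $a$ and with $b$. Outside the cone,

$$e_{ab}=\frac{2a^2}\lambda-2ab+\lambda b^2+\frac b2+\frac{\lambda b(b-1)}2.$$

In the latter case $b\ge2$ gives $e_{ab}\ge3\lambda+1>e_{01}$. For $a\ge2$, the arithmetic-geometric mean inequality gives $e_{a1}>e_{10}$. Comparing the remaining cases, we find the slowest-decaying terms of $G$.

| Region | Coupling | $(a,b)$ | Decay exponent |
|---|---|---|---|
| inside | $\lambda<2/3$ | $(0,0)$ | $2$ |
| inside | $2/3<\lambda<2$ | $(0,1)$ | $1/2+1/\lambda$ |
| inside | $\lambda>2$ | $(1,0)$ | $2/\lambda$ |
| outside | $\lambda<1$ | $(0,1)$ | $\lambda+1/2$ |
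| outside | $1<\lambda<3/2$ | $(1,1)$ | $\lambda+2/\lambda-3/2$ |
| outside | $\lambda>3/2$ | $(1,0)$ | $2/\lambda$ |

None of these amplitudes vanishes. In particular, the term (1) never dominates outside the cone.

## 2.3 The Sound Cone

Let $X=\lambda T+\zeta\sqrt T$. In $I(X,T)$ the saddle merges with $w=0$, and in $I(-X,T)$ it merges with $w=-\lambda$. Both cases lead to the same local problem, which we solve first.

Let $\mu$ be either $\mu_z$, for a fixed $z\ne0$, or $r^2\mu_*$. Put $\varpi=p_3/r^3\ge0$, and let $\mathbb E$ denote the average over $P_z$ or $P_*$. We begin by showing that

$$\mathbb E\,\varpi^{-k}<\infty\quad\text{for all }k.\tag{26}$$

Use (19) with $f=w^3$, for which $\mathrm{div}_zf=\lambda r^2+2(1-\lambda+z)p_2$. Take $F=\psi(r)(\varpi+\delta)^{-k}$, where $\psi\ge0$ is a bump function supported in $[1,2]$. On the support of $\nu$ we have $|w|\le C\varpi^{1/3}r$. Hence $|p_2|\le C\varpi^{1/3}r^2$, $Vr=\varpi r^3$ and $|V\varpi|\le C\varpi^{5/3}r^2$, and (19) gives

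$$\mathbb E(\varpi+\delta)^{-k}\le C_k\,\mathbb E\big[\varpi^{1/3}(\varpi+\delta)^{-k}\big].$$

The contribution of small $\varpi$ can be absorbed into the left side. Letting $\delta\to0$ proves (26).

Next take $f=w^2$, so that $Vp_2=2p_3$ and $\mathrm{div}_zf=O(r)$. We also have $|V^jp_3|\le C_jr^jp_3$ and $|V^jr|\le C_jr^{j+1}$. Suppose that an amplitude $A$ is supported in $\sqrt T\,r\ge1$ and satisfies

$$|V^jA|\le C_j\,A_0\,\big(r(1+\sqrt T\,r)\big)^j .$$

Integrate by parts $k$ times against $e^{-iTp_2}$. The new integrand is bounded by

$$C_kA_0\Big(\frac{r(1+\sqrt T\,r)}{Tp_3}\Big)^k\le C_k'A_0\,(\sqrt T\,r\,\varpi)^{-k}.$$

The division by $p_3$ is justified by inserting $1-\chi(\varpi/\delta)$ and removing it with (26).

First apply this with $T=1$. It shows that the limits

$$F_z(\zeta)=\lim_{R\to\infty}\int e^{i(\zeta p_1-p_2)}\chi(r/R)\,d\mu_z,\qquad F_*(\zeta)=\lim_{R\to\infty}\int e^{i(\zeta p_1-p_2)}\chi(r/R)\,r^2d\mu_*\tag{27}$$

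exist, with error $O(R^{-\infty})$ uniformly for bounded $\zeta$. The same holds with any polynomial in the $p_k$ inserted.

Now consider the local integral

$$\int e^{i(\zeta\sqrt T\,p_1-Tp_2)}\,\mathcal A\,\chi(\tilde D/\tau)\,d\mu,\qquad\tilde D=\int(w-\tilde w)^2\,\eta(w)\,d\nu.\tag{28}$$

Here $\tilde w=O(T^{-1/2})$, and $\eta$ is smooth and bounded below by a positive constant. The amplitude $\mathcal A$ is the product of a polynomial in $r$, a factor $e^{\langle g_0\rangle}$ with $g_0$ analytic near $0$, and a cut-off to $r\le2\log T$.

The cut-off in $\tilde D$ confines $\nu$ to $|w|\le C\tau^{1/3}$. On its support,

$$|V^j\tilde D|\le C_jr^j(\tilde D+r/T)\le C_j'r^j\tau,\qquad e^{\langle g_0\rangle}\le e^{Cr}\le T^{2C}.$$

The amplitude $A=e^{i\zeta\sqrt T r}\mathcal A\,\chi(\tilde D/\tau)\big(1-\chi(T^{3/8}r)\big)$ therefore satisfies the bound above, with $A_0$ a fixed power of $T$. Its contribution is $O(T^{-\infty})$.

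For $r\le2T^{-3/8}$ the other cut-offs equal $1$. We expand $\mathcal A$ in the $p_k$, rescale $\omega\to\omega/\sqrt T$, and use (27) with $R=T^{1/8}$. So (28) has a complete expansion in $T^{-1/2}$. Its leading term is $\mathcal A(0)\,T^{-z^2/(2\lambda)}F_z(\zeta)$ or $\mathcal A(0)\,T^{-1}F_*(\zeta)$.

Return to (24), using two functions $D_0,D_1$ attached to $w=0$ and $w=-\lambda$. A sector is now labelled by the number $a\le C\log T$ of holes near $1$. For $a\ge1$ it is described by (14) with $(n,m)=(0,a)$.

*The term $I(X,T)$.* Choose $D_1=\sum x_j$, and let $D_0$ be of the form $\tilde D$, with $\tilde w=w_*$. The holes near $1$ are treated as in Section 2.2. The remainder gives (28), with $\mu=\mu_a$ for $a\ge1$ and $\mu=r^2\mu_*$ for $a=0$. The leading contributions are

$$a^2K_{0,a}\Lambda_a\,e^{iaX}(iX_+)^{-a^2/\lambda}\,T^{-a^2/(2\lambda)}F_a(\zeta)\qquad\text{and}\qquad T^{-1}F_*(\zeta).$$

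*The term $I(-X,T)$.* Choose $D_0=\bar r$, so that the remainder is treated as in Section 2.2. It supplies the factor $(iX_+)^{-a^2/\lambda}$. By (15), the variables $x_j$ carry the measure $\Lambda_a\mu_{-a}$. Their phase is

$$-aX+\zeta\sqrt T\sum x_j+\lambda T\sum x_j^2 .$$

With the $x_j$ regarded as holes, this is $-aX$ plus the phase in (28), and $D_1$ has the form $\tilde D$. These sectors give the terms of (7) with negative index. The sector $a=0$ is a series beginning at order $T^{-2}$, which joins the first series in (7).

In both cases, one group of variables has measure at most $C^{a^2}\tau^{a^2/\lambda}$. The other has measure at most $(C\log T)^{Ca^2}$. The amplitude is at most $T^C\exp\{Ca^2\log(a+2)\}$. The sector is therefore $O(T^{C-ca^2})$, and the sum over $a$ may again be truncated. Since $X_+=2\lambda T+\zeta\sqrt T$, this proves (B).

The function $F_*$ is the Fourier transform of $\lambda^{-1}r\,\mathbb E\,e^{-ir^2p_2}$ on $r>0$, so it does not vanish identically. The divergence of (1) on the cone is thus replaced by a term of order $1/T$. At $\lambda=1$ we have $dS=du\,dy$, and $F_*(\zeta)=\int_0^\infty e^{i\zeta r}\,r^{-1}\sin r^2\,dr$. This agrees with direct evaluation of the free-fermion integral.

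We close with the limits of these results. The series (3) and (7) are asymptotic, and we make no claim about their convergence. Our estimates are not uniform as $|v|\to\infty$, nor in the crossover region $1\ll|\zeta|\ll\sqrt T$. It would be useful to have a single expansion covering that crossover, and a closed form for $F_*$ at general $\lambda$.

# References

[1] Z.N.C. Ha, Nucl. Phys. **B435** (1995) 604.

[2] F. Lesage, V. Pasquier & D. Serban, Nucl. Phys. **B435** (1995) 585.

[3] P.J. Forrester & J.A. Zuk, Nucl. Phys. **B473** (1996) 616.

[4] F.D.M. Haldane, Phys. Rev. Lett. **47** (1981) 1840.

[5] D.M. Gangardt & A. Kamenev, *Replica treatment of the Calogero-Sutherland model*, arXiv:cond-mat/0102405.

[6] T. Assiotis, *BKT transition for Sine$_\beta$*, arXiv:2610.13484.

[7] A. Imambekov, T.L. Schmidt & L.I. Glazman, Rev. Mod. Phys. **84** (2012) 1253.

[8] N. Kitanine, K.K. Kozlowski, J.M. Maillet, N.A. Slavnov & V. Terras, *Form factor approach to dynamical correlation functions in critical models*, arXiv:1206.2630.

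[9] K.K. Kozlowski, arXiv:1903.00207.

[10] M. Pustilnik, *Dynamic structure factor of the Calogero-Sutherland model*, arXiv:cond-mat/0603703.

[11] A. Shashi, M. Panfil, J.-S. Caux & A. Imambekov, arXiv:1010.2268.

[12] F. Göhmann, K.K. Kozlowski, M.D. Minin & A. Weiße, arXiv:2611.08350.

[13] A. Borodin & G. Olshanski, *Z-measures on partitions and their scaling limits*, European J. Combin. **26** (2005) 795; numbering as in arXiv:math-ph/0210048.

[14] S. Kerov, A. Okounkov & G. Olshanski, Int. Math. Res. Not. (1998) 173.

[15] K. Aomoto, SIAM J. Math. Anal. **18** (1987) 545.

[16] A. Erdélyi, *Asymptotic Expansions* (Dover, New York, 1956).

[17] M.L. Mehta, *Random Matrices*, 2nd edition (Academic Press, New York, 1991).
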